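# A short proof of the representation theorem for functions with antidomain and range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jackson and Mikulás finitely axiomatised the algebras of partial functions under composition, antidomain and range, with or without intersection. We give a direct proof that uses no earlier representation theorem. The points of our representation are labellings $p$ of the algebra, and an element $s$ acts by the shift $p\mapsto(x\mapsto p(sx))$. The proof needs fewer axioms, and it represents an $n$-element algebra on at most $n^n$ points, even when intersection is present.

## 1. Previous results and what is new

Schein [2] axiomatised partial functions under composition, domain and range. His representation acts on normal forms of zigzag sequences of elements. Jackson and Stokes showed that it also preserves intersection [3], and they treated antidomain without range in [4].

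The main theorem of Hirsch, Jackson and Mikulás [1, Theorem 4.1] covers antidomain and range together. Its proof has four stages:

1. Develop a calculus of "ultrasubsets" of the given algebra.
2. Make these into a second algebra satisfying the axioms of [2] or [3].
3. Apply the zigzag representation theorem to that algebra.
4. Take unions of the resulting functions and verify each operation again.

This is the simplest proof I know. Related work includes a categorical version of Schein's theorem [5] and a duality for the representable algebras [6]. McLean and Mikulás [7] answered a question of [1] by showing that finite representable algebras with intersection and range have finite representations, with a doubly exponential bound. Apart from [1], I cite the literature from memory and have not been able to search it.

**What is new.** We replace all four stages, *including the theorems of [2] and [3]*, by one construction. The main difficulty with range is to give every point in the intended range of $s$ a predecessor under $s$. Schein's zigzags adjoin predecessors formally. Here $s$ acts by discarding part of a labelling, so a predecessor is obtained by filling in the missing labels.

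No auxiliary algebra, rewriting or gluing is needed, and we do not even need to prove that the domain elements form a Boolean algebra. The only outside tools are Zorn's lemma and elementary cardinal arithmetic. The proof also shows that three range axioms suffice, so that the "antirange" axiom of [1] is redundant, and it gives the bound $n^n$.

**Borrowed ideas.** Localising at ultrafilters goes back to Stone and is used in [1] and [4]. The nonzero classes of the relation $\sim_U$ below are the ultrasubsets of [1], and Lemma 3 adapts the ultrafilter steps of that paper. The shift action of a monoid on its labellings is classical. The contribution is to use that action, on labellings with prescribed kernels, to represent range and intersection.

**A correction.** The clause of [1, Theorem 4.1] on maximal iterate is false as printed in the arXiv source, because one axiom is missing. Section 4 gives a two-element counterexample and proves the corrected clause. All other clauses are proved as stated.

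## 2. The theorem

We write composition as juxtaposition, from left to right. For partial functions $f,g$ on a set $X$:

- $\mathsf a(f)$ is the identity on $X\setminus\operatorname{dom}f$;
- $\mathsf r(f)$ is the identity on the range of $f$;
- $f\wedge g$ is the intersection of $f$ and $g$;
- $f\sqcup g=f\cup\mathsf a(f)g$ is their preferential union;
- $f^\uparrow=\bigcup_{n\ge0}f^n\mathsf a(f)$ is the maximal iterate of $f$.

An algebra is *representable* if it is isomorphic to an algebra of partial functions under the corresponding operations. The one-element algebra is represented on the empty set.

Put $\mathsf d(x)=\mathsf a(\mathsf a(x))$. A *test* (a domain element in [1]) is an element $\alpha$ with $\mathsf d(\alpha)=\alpha$. The letters $\alpha,\beta,\gamma$ always denote tests. In the following axioms, $0$ is the common value in (A1), and $1=\mathsf a(0)$.

$$
\begin{array}{ll}
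\text{(A1)}& \mathsf a(x)x=\mathsf a(y)y\\
\text{(A2)}& 0x=0\\
\text{(A3)}& 1x=x\\
\text{(A4)}& \mathsf a(x)\mathsf a(y)=\mathsf a(y)\mathsf a(x)\\
\text{(A5)}& x\,\mathsf a(y)=\mathsf a(xy)x\\
\text{(A6)}& \alpha x=\alpha y\ \text{ and }\ \mathsf a(\alpha)x=\mathsf a(\alpha)y\ \Rightarrow\ x=y\\[4pt]
\text{(R1)}& \mathsf d(\mathsf r(x))=\mathsf r(x)\\
\text{(R2)}& x\,\mathsf r(x)=x\\
\text{(R3)}& xy=xz\ \Rightarrow\ \mathsf r(x)y=\mathsf r(x)z
\end{array}
$$

The optional operations have these axioms.

$$
\begin{array}{ll}
\text{(M1)}& \wedge\text{ is a semilattice operation}\\
\text{(M2)}& x(y\wedge z)=xy\wedge xz\\
\text{(M3)}& x\wedge y=\mathsf d(x\wedge y)x\\[4pt]
\text{(P)}& \mathsf d(x)(x\sqcup y)=x,\qquad \mathsf a(x)(x\sqcup y)=\mathsf a(x)y\\[4pt]
\text{(I1)}& \mathsf d(x)x^\uparrow=xx^\uparrow,\qquad \mathsf a(x)x^\uparrow=\mathsf a(x)\\
\text{(I2)}& \mathsf d(x)y=\mathsf d(x)y\,\mathsf d(x)\ \Rightarrow\ \mathsf d(x)y^\uparrow=\mathsf d(x)y^\uparrow\mathsf d(x)\\
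\text{(I3)}& x^\uparrow\mathsf a(x)=x^\uparrow
\end{array}
$$

All of these except (I3) are axioms in [1].

**Theorem.** *Let $S$ be a semigroup with unary operations $\mathsf a,\mathsf r$, and possibly with one or both of $\wedge,\sqcup$.*

1. *$S$ is representable if and only if it satisfies (A1)–(A6) and (R1)–(R3), together with (M1)–(M3) if $\wedge$ is present and (P) if $\sqcup$ is present.*
2. *For finite $S$, this characterisation extends to ${}^\uparrow$ on adding (I1)–(I3). In all these signatures, a representable algebra with $n$ elements has a representation on at most $n^n$ points.*
3. *The representable algebras with composition, $\mathsf a$ and $\mathsf r$ form a quasivariety that is not a variety. With $\wedge$ added, they form a finitely based variety.*

**Soundness.** The axioms hold for partial functions directly from the definitions. For instance, both sides of (A5) restrict $x$ to the points that it sends outside $\operatorname{dom}y$. The premise of (R3) says that $y$ and $z$ agree on the range of $x$. Law (I2) says that if $\operatorname{dom}x$ is closed under $y$, then it is closed under $y^\uparrow$.

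**Relation to the statement in [1].** The axiom lists there also contain

$$
\begin{gathered}
\mathsf r(x)\mathsf r(y)=\mathsf r(y)\mathsf r(x),\quad
\mathsf r(\mathsf r(x))=\mathsf r(x),\quad
\mathsf r(xy)\mathsf r(y)=\mathsf r(xy),\\
\mathsf r(\mathsf r(x)y)=\mathsf r(xy),\quad
\mathsf r(\mathsf d(x))=\mathsf d(x),\quad
\mathsf r(\alpha x)\vee\mathsf r(\beta x)=\mathsf r((\alpha\vee\beta)x),
\end{gathered}
$$

where $\alpha\vee\beta=\mathsf a(\mathsf a(\alpha)\mathsf a(\beta))$. When $\wedge$ is present, they contain the standard domain laws as well. All these laws are evidently true of partial functions. The last one displayed, the antirange law, says that taking images preserves unions. So part 1 implies that the longer lists also characterise representability.

It is further stated in [1] that an algebra with $\wedge$ is representable exactly when its reducts to $\{\text{composition},\wedge,\mathsf a\}$ and $\{\text{composition},\wedge,\mathsf d,\mathsf r\}$ are representable and the antirange law holds. This too follows from part 1, because each of the (A), (R) and (M) axioms is in the language of one of these reducts.

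## 3. The representation

Assume that $S$ satisfies (A1)–(A6) and (R1)–(R3).

### Tests and ultrafilters

**Lemma 1.** *$S$ is a monoid with identity $1$ and zero $0$, and*
$$xy=0\ \Rightarrow\ x\,\mathsf a(y)=x.\tag{1}$$
*The tests are exactly the elements $\mathsf a(x)$. They are commuting idempotents and form a submonoid containing $0$.*

*Proof.* By (A5), $x0=x\,\mathsf a(x)x=\mathsf a(xx)xx=0$. Implication (1) follows from (A5) and (A3). Applied to $x0=0$ it gives $x1=x$. Applied to $\mathsf a(x)x=0$ it shows that $\mathsf a(x)$ is idempotent.

Let $e=\mathsf a(x)\mathsf a(y)$. By (A4) and (R1), $e$ is idempotent and commutes with $\mathsf r(e)$. Applying (R3) to $ee=e1$ gives $\mathsf r(e)e=\mathsf r(e)$. Hence $e=e\,\mathsf r(e)=\mathsf r(e)$ is a test. In particular, $\mathsf a(x)=\mathsf a(x)\mathsf a(x)$ is a test. Conversely, every test has the form $\mathsf a(x)$ by definition. Finally, $1=\mathsf a(0)$ and $0=\mathsf a(1)1=\mathsf a(1)$. ∎

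An *ultrafilter* is a set $U$ of nonzero tests that is closed under products and contains $\alpha$ or $\mathsf a(\alpha)$ for every test $\alpha$. It cannot contain both, since $\mathsf a(\alpha)\alpha=0$. Consequently no ultrafilter properly contains another. Every ultrafilter contains $1=\mathsf a(0)$. Define

$$x\sim_U y\iff \alpha x=\alpha y\text{ for some }\alpha\in U.$$

Since tests commute, this is an equivalence relation. It satisfies $1\not\sim_U0$, and

$$x\sim_U y\ \Rightarrow\ xz\sim_U yz,\tag{2}$$

$$\alpha\sim_U1\ \text{ if }\alpha\in U,\qquad \alpha\sim_U0\ \text{ otherwise},\tag{3}$$

$$\mathsf a(x)\sim_U1\ \text{ if }x\sim_U0,\qquad \mathsf a(x)\sim_U0\ \text{ otherwise}.\tag{4}$$

Here (2) is immediate, and (3) follows from $\alpha\alpha=\alpha$ and $\mathsf a(\alpha)\alpha=0$. The first half of (4) follows from (1). For the second half, $x\not\sim_U0$ forces $\mathsf a(x)\notin U$, so (3) applies.

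**Lemma 2.** *Let $s,t\in S$, and let $F$ be a submonoid of the tests with $\alpha s\ne\alpha t$ for all $\alpha\in F$. Then $F$ is contained in an ultrafilter $U$ with $s\not\sim_Ut$.*

*Proof.* By Zorn's lemma, extend $F$ to a submonoid $U$ of the tests that is maximal with the same property. Clearly $0\notin U$. Suppose that neither $\gamma$ nor $\mathsf a(\gamma)$ is in $U$. The submonoids $U\cup\gamma U$ and $U\cup\mathsf a(\gamma)U$ are then larger than $U$, so there are $\alpha,\beta\in U$ with

$$\gamma\alpha s=\gamma\alpha t,\qquad \mathsf a(\gamma)\beta s=\mathsf a(\gamma)\beta t.$$

Since tests commute, (A6) gives $\alpha\beta s=\alpha\beta t$. This contradicts $\alpha\beta\in U$. ∎

For an ultrafilter $U$ and $s\in S$, put $U^s=\{\beta: s\beta\sim_Us\}$.

**Lemma 3.**

(a) *If $s\not\sim_U0$, then $U^s$ is an ultrafilter, and*
$$sx\sim_Usy\iff x\sim_{U^s}y.$$

(b) *Every ultrafilter $V$ containing $\mathsf r(s)$ equals $U^s$ for some ultrafilter $U$ with $s\not\sim_U0$.*

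*Proof.* (a) The set $U^s$ omits $0$ and is closed under products by (2). For any test $\beta$, the element $s\,\mathsf a(\beta)=\mathsf a(s\beta)s$ is equivalent to $s$ or to $0$, by (3) and (2). In the first case $\mathsf a(\beta)\in U^s$. In the second, $\alpha s\,\mathsf a(\beta)=0$ for some $\alpha\in U$. Then $\alpha s\beta=\alpha s$ by (1), so $\beta\in U^s$. Thus $U^s$ is an ultrafilter.

If $\beta x=\beta y$ with $\beta\in U^s$, then $sx\sim_Us\beta x=s\beta y\sim_Usy$. Conversely, suppose $\alpha sx=\alpha sy$ with $\alpha\in U$. The test $\beta=\mathsf r(\alpha s)$ lies in $U^s$ by (R2), and $\beta x=\beta y$ by (R3).

(b) Let
$$F=\{\alpha:\alpha s=s\beta\text{ for some }\beta\in V\}.$$
This is a submonoid of the tests, since $\alpha s=s\beta$ and $\alpha's=s\beta'$ give $\alpha\alpha's=s\beta\beta'$. For $\beta\in V$ we have $s\beta\ne0$, as otherwise (R3) would give $0=\mathsf r(s)\beta\in V$. So Lemma 2, with $t=0$, gives an ultrafilter $U\supseteq F$ with $s\not\sim_U0$.

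Let $\beta\in V$. By (A5), the test $\alpha=\mathsf a(s\,\mathsf a(\beta))$ satisfies $\alpha s=s\beta$. Hence $\alpha\in F\subseteq U$, and $s\beta=\alpha s\sim_Us$. This shows $V\subseteq U^s$. Both are ultrafilters, so they are equal. ∎

### The construction

Choose a set $K$ of labels, with $|K|=|S|$ if $S$ is finite and $|K|>|S|$ otherwise. Counting unused labels gives:

> $(*)$ If $|Q|\le|S|$, then every injection from a subset of $Q$ into $K$ extends to an injection $Q\to K$.

A *point over* an ultrafilter $U$ is a map $p:S\to K$ such that

$$p(x)=p(y)\iff x\sim_Uy.$$

In other words, it is an injective labelling of $S/{\sim_U}$. By $(*)$, there is a point over every ultrafilter. Let $X$ be the set of all points. No point is constant, because $1\not\sim_U0$.

For any map $p:S\to K$, define its *shift* by $p^s(x)=p(sx)$. Then $p^1=p$ and $(p^s)^t=p^{st}$. We represent $s$ by the shift restricted to $X$:

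$$\boxed{\ \theta(s)=\{(p,p^s): p\in X\text{ and }p^s\in X\}.\ }$$

For a point $p$ over $U$ we have two facts:

$$p^s\text{ is a point if }s\not\sim_U0,\text{ and is constant otherwise};\tag{5}$$

$$p^s=p^t\iff s\sim_Ut.\tag{6}$$

Fact (5) follows from Lemma 3(a) and (2). For (6), evaluate at $1$ in one direction and use (2) in the other.

### Proof of part 1

**Composition.** We have $p^{st}=(p^s)^t$. If $p$ and $p^{st}$ are points, then $p^s$ is not constant, so it is a point by (5). Hence $\theta(st)=\theta(s)\theta(t)$.

**Antidomain.** By (4)–(6), $\theta(\mathsf a(s))$ fixes the points at which $\theta(s)$ is undefined, and it is undefined elsewhere. So $\theta$ preserves $\mathsf a$. In particular, it sends tests to restrictions of the identity.

**Range.** By (R1) and (R2), $\theta(\mathsf r(s))$ is the identity on a set containing the range of $\theta(s)$. Conversely, let $q$ be a point of this set, over $V$ say. Then $\mathsf r(s)\in V$ by (5) and (3). Lemma 3 gives an ultrafilter $U$ with

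$$sx\sim_Usy\iff x\sim_Vy\iff q(x)=q(y).$$

Thus $[sx]\mapsto q(x)$ is a well-defined injection from a subset of $S/{\sim_U}$ into $K$. Extend it by $(*)$. The result is a point $p$ with $p(sx)=q(x)$ for all $x$. So $p^s=q$, and $q$ is in the range of $\theta(s)$.

**Injectivity.** Let $s\ne t$. Lemma 2 with $F=\{1\}$ gives an ultrafilter $U$ with $s\not\sim_Ut$. By symmetry we may assume $s\not\sim_U0$. For a point $p$ over $U$, the pair $(p,p^s)$ lies in $\theta(s)$ by (5), but not in $\theta(t)$ by (6).

**Intersection.** By (M3) and commutativity of $\wedge$, we have $\theta(s\wedge t)\subseteq\theta(s)\cap\theta(t)$. Conversely, let $(p,q)\in\theta(s)\cap\theta(t)$, with $p$ over $U$. By (6), $\alpha s=\alpha t$ for some $\alpha\in U$. Then $\alpha(s\wedge t)=\alpha s\wedge\alpha t=\alpha s$, so $p^{s\wedge t}=p^s=q$ by (6).

**Preferential union.** By (P), $\theta(s\sqcup t)$ agrees with $\theta(s)$ on $\operatorname{dom}\theta(s)$ and with $\theta(t)$ elsewhere.

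So $\theta$ is a representation. ∎

## 4. The remaining clauses

### Proof of part 2

Let $|S|=n$ be finite. Since $X\subseteq K^S$, we have $|X|\le n^n$. It remains to show that $\theta$ preserves ${}^\uparrow$ when (I1)–(I3) hold.

Put $f=\theta(s)$ and $g=\theta(s^\uparrow)$. By (I1), $g(p)=p$ for $p\notin\operatorname{dom}f$, while for $p\in\operatorname{dom}f$ the values $g(p)$ and $g(f(p))$ are equal or both undefined. By induction, $g$ agrees with $f^\uparrow$ at every point from which iteration of $f$ terminates.

The other points form the set $Z=\bigcap_{k\ge1}\operatorname{dom}f^k$. Since $f$ has only finitely many distinct powers, $Z=\operatorname{dom}f^m$ for some $m\geq 1$. As $f$ maps $Z$ into itself and $\theta$ is injective,

$$\mathsf d(s^m)s=\mathsf d(s^m)s\,\mathsf d(s^m).$$

By (I2), any value of $g$ on $Z$ therefore lies in $Z\subseteq\operatorname{dom}f$. By (I3), no value of $g$ lies in $\operatorname{dom}f$. Hence $g$ is undefined throughout $Z$, as is $f^\uparrow$. ∎

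**Why (I3) must be added.** Take the algebra $\{0,1\}$ of all partial functions on a singleton, with its usual composition, $\mathsf a,\mathsf r,\wedge,\sqcup$, and define $0^\uparrow=1^\uparrow=1$. It satisfies (I1) and (I2), which are the iteration axioms printed in [1]. It is not representable, because the maximal iterate of an identity function is empty. By part 2, a finite model of the printed axioms is representable exactly when it also satisfies (I3).

### Proof of part 3

**Without intersection.** The axioms in part 1 are quasiequations, so the class is a quasivariety. Consider the algebra of functions on $\mathbb Z$ consisting of the empty function and the translations $z\mapsto z+k$ for $k\ge0$. Every translation has antidomain $0$ and range $1$. Identifying all translations with $k\ge1$ therefore gives a quotient algebra $\{0,1,e\}$. In it, $ee=e1$ and $\mathsf r(e)=1$, but $e\ne1$, so (R3) fails. The class is not closed under quotients, and so is not a variety.

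**With intersection.** We replace the implications (A6) and (R3) by equations. Put

$$E(x,y)=\mathsf a\big(\mathsf a(x\wedge y)x\big)\ \mathsf a\big(\mathsf a(x\wedge y)y\big).$$

For partial functions, this is the identity on the set where $x$ and $y$ are equal or both undefined (the agreement operation of [4]). Hence the following two equations hold in representable algebras:

$$
\begin{aligned}
ux&=uy,&&\text{where }u=E\big(\mathsf d(z)x,\mathsf d(z)y\big)\,E\big(\mathsf a(\mathsf d(z))x,\mathsf a(\mathsf d(z))y\big),\\
vy&=vz,&&\text{where }v=\mathsf r\big(E(xy,xz)\,x\big).
\end{aligned}
$$

The first holds because every point lies either inside or outside $\operatorname{dom}z$. The second holds because, if $xy$ and $xz$ agree at $p\in\operatorname{dom}x$, then $y$ and $z$ agree at $x(p)$.

The equations (M1), (A1) and (A3) give $E(w,w)=1$. Under the premises of (A6), taking $z=\alpha$ gives $u=1$, so the first equation yields $x=y$. Under the premise of (R3), we get $v=\mathsf r(x)$, so the second yields $\mathsf r(x)y=\mathsf r(x)z$. Replacing (A6) and (R3) by these two equations thus gives a finite equational axiomatisation. ∎

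## References

These are cited for credit and comparison. No proof above depends on them.

1. R. Hirsch, M. Jackson and S. Mikulás, *The algebra of functions with antidomain and range*, arXiv, October 2014; J. Pure Appl. Algebra 220 (2016). Statements and numbering here refer to the arXiv source.
2. B. M. Schein, *Restrictively multiplicative algebras of transformations*, Izv. Vyssh. Uchebn. Zaved. Mat. (1970).
3. M. Jackson and T. Stokes, *Partial maps with domain and range: extending Schein's representation*, Comm. Algebra 37 (2009).
4. M. Jackson and T. Stokes, *Modal restriction semigroups: towards an algebra of functions*, Internat. J. Algebra Comput. 21 (2011).
5. J. R. B. Cockett, X. Guo and P. Hofstra, *Range categories II: towards regularity*, Theory Appl. Categ. 26 (2012).
6. B. McLean, *A categorical duality for algebras of partial functions*, J. Pure Appl. Algebra 225 (2021).
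7. B. McLean and S. Mikulás, *The finite representation property for composition, intersection, domain and range*, Internat. J. Algebra Comput. 26 (2016).
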